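# Strange attractors near Shil'nikov homoclinics: with application to the Lorenz-84 model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Lorenz-84 atmospheric circulation model, with its classical constants $a=1/4$, $b=4$, has strange attractors supporting SRB measures for a non-null set of forcings $(F,G)$. For some forcings it has infinitely many attracting periodic orbits. The same holds for almost all $0<a<1$, $b\ge1$. The proof rests on a general theorem: a Hopf-zero singularity with a divergent formal center manifold unfolds strange attractors even when its Shil'nikov homoclinics are of the simple, non-chaotic type. For the Lorenz-84 model we prove divergence by an induction that starts from forty Taylor coefficients.

## 1 Introduction

Consider a homoclinic orbit to a saddle-focus with a one dimensional unstable manifold. When the saddle quantity is positive, the orbit is surrounded by horseshoes [18]. When it is negative, a small neighbourhood of the orbit produces only a stable cycle. Capiński and Wasieczko-Zając [7] validated a homoclinic in the Lorenz-84 model. After time reversal it is of the second type, so it does not give the irregular behaviour that Lorenz [10] designed the model to exhibit. Strange attractors of this model have long been observed numerically [4, 10, 17, 19]. In this paper we prove that the model has such attractors.

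We work near the Hopf-zero point of the model, where there are two difficulties. The homoclinics born at this point again have negative saddle quantity. Moreover, the splitting of separatrices that creates them is invisible at every finite order of the normal form.

We overcome the first difficulty by using the fast rotation. At a suitable distance from the homoclinic, the rescaled return map converges to $(x,y)\mapsto(\alpha+2\pi\cos(x-y),0)$, which forces dissipative homoclinic tangencies (Theorem 8). No assumption on the splitting of the two dimensional manifolds is needed. For the second difficulty we show that the Taylor coefficients of the center manifold grow factorially. The only numerical input is the evaluation of explicit rational recurrences, and no orbit is integrated. The result for the Lorenz-84 model is Theorem 7.

The closest general result is due to Baldomá, Ibáñez and Seara [3]. They obtain chaotic Shil'nikov homoclinics when a Stokes constant is nonzero and the coefficient $d$ in (1) below satisfies $d<2$. We treat $d>2$; the classical Lorenz-84 model has $d\approx4.06$. Like them, we use the splitting formula of [2]. Stokes constants of other systems were validated with interval arithmetic in [1], and Taylor coefficients were used to detect non-analytic center manifolds of planar saddle-nodes in [8]. The production of strange attractors by strong twisting is an idea from rank one theory [21, 22]. Rodrigues [16] applied it to perturbations of truncated Hopf-zero normal forms. For the Lorenz-84 model, a computer assisted horseshoe is reported in [20], but we know of no earlier proof of a strange attractor. For the Rössler system, Caby [6] recently obtained one from a validated tangency.

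Section 2 collects the results we quote, and Section 3 states the main theorem. Section 4 proves the general theorem from two lemmas, which are established in Sections 5 and 6. Section 7 treats the Lorenz-84 model.

## 2 Preliminaries

### 2.1 Notations

The letters $c,C$ denote positive constants independent of the small parameter $\varepsilon$, and $f\asymp g$ means $c\le f/g\le C$. For a power series $f(s)$ we write $f_n$ for its coefficients and $\bar f=\sum\bar f_ns^n$.

A *strange attractor* is a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent. An *SRB measure* is an ergodic invariant probability measure with a positive exponent and absolutely continuous conditional measures on unstable manifolds.

### 2.2 Homoclinic tangencies

**Theorem 1** ([12, Theorem A], [22, Theorem 9], [13, 15]; see also [6, Section 3]). *Let a smooth one parameter family of planar diffeomorphisms generically unfold a quadratic homoclinic tangency of an area contracting saddle. Assume that the multipliers have no resonances up to a certain universal order. Then every neighbourhood of the tangency parameter contains:*

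- *a set of positive measure for which there is a strange attractor supporting an SRB measure;*
- *parameters with infinitely many sinks;*
- *parameters with transversal homoclinic points.*

The theorem is local. It applies to return maps, and its conclusions pass to flows by suspension.

**Lemma 2.** *Every smooth family of embeddings that is sufficiently $C^3$ close, on $|x|\le10$, $|y|\le1$, $|\alpha-\pi/2|\le1$, to*
$$f_\alpha(x,y)=(\alpha+2\pi\cos(x-y),\,0)$$
*satisfies the assumptions of Theorem 1.*

**Proof.** The map $f_{\pi/2}$ fixes $(\pi/2,0)$, with multipliers $-2\pi$ and $0$. The continuation $(x_\alpha,0)$ of this point has $dx_\alpha/d\alpha=1/(1+2\pi)$ at $\alpha=\pi/2$. Its local stable manifold is the line $x-y=x_\alpha$, and the line $x-y=x_\alpha+2\pi$ is a regular preimage of it. Its unstable manifold covers a neighbourhood of $0$ in the $x$ axis regularly.

The signed distance from $f_\alpha(t,0)$ to the second line is proportional to
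$$\alpha+2\pi\cos t-x_\alpha-2\pi .$$
At $(t,\alpha)=(0,\pi/2)$ this function vanishes, has a nondegenerate maximum in $t$, and has nonzero derivative in $\alpha$.

Local invariant manifolds vary continuously in $C^2$ with the family, whether or not the maps are invertible. Nearby families of embeddings therefore generically unfold a quadratic tangency. Their stable multiplier is arbitrarily small, which gives area contraction and excludes resonances of any prescribed order. ∎

### 2.3 Hopf-zero singularities

Let an analytic vector field $f$ in $\mathbb R^3$ depend analytically on two parameters and have an equilibrium with eigenvalues $0,\pm i\omega$. Take linear eigencoordinates $(\zeta,z)\in\mathbb C\times\mathbb R$. Let $g_1,g_2$ be the coefficients of $z^2,|\zeta|^2$ in $\dot z$, and let $g_3$ be the real part of the coefficient of $z\zeta$ in $\dot\zeta$.

Assume that $g_1g_2>0$, that $d:=-g_3/g_1>0$, and that $(f,\operatorname{tr}Df,\det Df)$ is a regular function of the point and the parameters. Then analytic changes of coordinates and parameters, and a positive change of time, give [3, 9]
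$$\dot\zeta=(i+\nu-dz)\zeta+O_3,\qquad \dot z=-\mu+z^2+|\zeta|^2+O_3, \tag{1}$$
where $O_3$ is of third order in $(\zeta,\bar\zeta,z,\mu,\nu)$.

At $\mu=\nu=0$ there is a unique formal invariant curve tangent to the $z$ axis, the *formal center manifold*. Its convergence is unaffected by the changes above.

For small $\mu>0$ and $|\nu|\le d\sqrt\mu/2$ there are saddle-foci $P_\pm$ near $(0,\pm\sqrt\mu)$. The manifolds $W^u(P_+)$ and $W^s(P_-)$ are one dimensional.

**Theorem 3** ([2]; see also [1, 3]). *The distance between $W^u(P_+)$ and $W^s(P_-)$ on the plane $z=0$ is*
$$\mu^{q_0}e^{-\pi/(2\sqrt\mu)}\,(C^*+o(1)),\qquad \mu\to0,$$
*for some constants $q_0$ and $C^*\ge0$.*

*At $\mu=\nu=0$ there are two invariant graphs over $z$, given by the solutions of the inner equation. They are real for real $z$, and they are holomorphic and $O(z^2)$ on sectors of opening greater than $\pi$ around the two real half-axes. The constant $C^*$ vanishes if and only if these graphs agree on a component of the overlap of the sectors.*

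**Corollary 4.** *If the formal center manifold diverges, then $C^*\neq0$.*

**Proof.** If $C^*=0$, then by reality the graphs agree on both components. They define a bounded holomorphic function on a punctured disc, and hence an analytic center manifold. ∎

### 2.4 Bounds on holomorphic functions

**Lemma 5.** *Let $f$ be holomorphic on a fixed disc centered at $0$. Suppose that $|f|\le e^{C/\varepsilon}$ on the disc and $|f|\le C$ on its real diameter. Then $f=O(1)$ on $|\xi|\le C\varepsilon$.*

**Proof.** Apply the two constants theorem in each half-disc. Seen from $\xi$, the semicircle has harmonic measure $O(\varepsilon)$. ∎

## 3 The Lorenz-84 model

The model is
$$\dot X=-Y^2-Z^2-aX+aF,\qquad \dot Y=XY-bXZ-Y+G,\qquad \dot Z=bXY+XZ-Z. \tag{2}$$
We assume $0<a<1$ and $b\ge1$. With $W=Y+iZ$ and $\lambda=1+ib$ it becomes
$$\dot X=a(F-X)-|W|^2,\qquad \dot W=(\lambda X-1)W+G .$$
Put
$$x=\frac a2,\quad X_*=1+x,\quad m=\lambda X_*-1,\quad Q=|m|^2,\quad \Gamma=x+b^2X_*,\quad I=\frac{aQ}{2\Gamma},$$
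$$F_*=X_*+I/a,\qquad G_*=\sqrt{IQ},\qquad W_*=-G_*/m .$$
Note that $\lambda\bar m=\Gamma-ib$.

**Lemma 6.** *Near $(X_*,W_*)$, and for $(F,G)$ near $(F_*,G_*)$, system (2) can be brought to the form (1) with $d>2$.*

**Proof.** Equilibria, together with their parameters $(F,G)$, are parametrised by $X$ and $|W|^2$. Let $x,m,Q,\Gamma,I$ temporarily denote $X-1$, $\lambda X-1$, $|m|^2$, $\operatorname{Re}(\lambda\bar m)$, $|W|^2$ at any such equilibrium. The characteristic polynomial is
$$t^3+(a-2x)t^2+(Q-2ax+2I)t+aQ-2I\Gamma .$$
Thus the trace and the determinant vanish at our point, with independent differentials, and $\omega^2=Q+2I-a^2>0$.

Write $X=X_*+\xi$ and $W=W_*(1+v)$. The linear function $\psi=\xi+2I\operatorname{Re}(v/m)$ satisfies
$$\dot\psi=-I|v|^2+2I\xi\operatorname{Re}(\lambda v/m).$$
The rotation plane is $\psi=0$. On it, with $u=v/m$,
$$\dot\psi=-IQ|u|^2-4I^2\operatorname{Re}u\,\operatorname{Re}(\lambda u)\le-IQ|u|^2\Big(1-\frac{a(|\lambda|-1)}{\Gamma}\Big),$$
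which is negative definite.

The kernel is $v=-\lambda\xi/m$. On it $\psi=\omega^2\xi/Q$ and $\dot\psi=-I(3\Gamma^2-b^2)\xi^2/Q^2$. Taking $z=Q\psi/\omega^2$, we get $g_2<0$ and
$$g_1=-\kappa,\qquad \kappa=\frac{x(3\Gamma^2-b^2)}{\Gamma\omega^2}>0 .$$
The divergence of (2) is $2\xi$, so $g_1+g_3=1$ and $d=1+1/\kappa$. Finally $\kappa<1$, because
$$\Gamma\omega^2-x(3\Gamma^2-b^2)=(1-a)X_*b^2(X_*b^2+3x)+x(b^2-a^2)>0. \qquad ∎$$

**Theorem 7.** *Let $a=1/4$ and $b=4$, so that*
$$(F_*,G_*)=\Big(\frac{3907}{2320},\frac{1297}{64\sqrt{145}}\Big)\approx(1.684,\,1.683).$$
*Every neighbourhood of $(F_*,G_*)$ contains:*

1. *a set of positive outer Lebesgue measure on which (2) has a strange attractor supporting an SRB measure;*
2. *parameters with infinitely many attracting periodic orbits;*
3. *a nonempty open set of parameters with a suspended horseshoe;*
4. *parameters with a Shil'nikov homoclinic of negative saddle quantity.*

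*The same holds, at the corresponding point $(F_*,G_*)$, for Lebesgue almost every $(a,b)\in(0,1)\times[1,\infty)$.*

**Remark.** These attractors lie close to the Hopf-zero equilibrium. The theorem makes no claim about the large attractor seen numerically at $(F,G)=(8,1)$.

## 4 Establishing strange attractors

**Theorem 8.** *Suppose that $d>2$ in (1) and that the formal center manifold diverges. Then conclusions 1–4 of Theorem 7 hold for (1) in every neighbourhood of $(\mu,\nu)=(0,0)$.*

Fix a large integer $N$ and put (1) in normal form up to order $N+1$. Set $\mu=\varepsilon^2\tau^2$ and $\nu=\varepsilon\sigma$, with $(\tau,\sigma)$ in a small fixed neighbourhood of $(1,0)$. Rescaling space by $\varepsilon$ and time by $1/\varepsilon$ gives the field
$$V:\qquad\dot\zeta=(i/\varepsilon+\sigma-dz)\zeta+O(\varepsilon),\qquad \dot z=z^2-\tau^2+|\zeta|^2+O(\varepsilon).$$
Here $V=V_0+O(\varepsilon^N)$, where $V_0$ commutes with rotations of $\zeta$.

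Near each $P_\pm$ we use an analytic chart $(\zeta,h)$ in which the local invariant manifolds are $\{\zeta=0\}$ and $\{h=0\}$. The side $h>0$ faces the other equilibrium. For a small fixed $\delta$ we take two sections:

- the cylinder $\Pi=\{|\zeta|=\delta\}$ near $P_+$, with coordinates $(\theta,h)$, where $\theta=\arg\zeta$;
- the disc $D=\{h=\delta\}$ near $P_-$, with coordinate $\zeta$.

The separatrix $W^u(P_+)$ meets $D$ at a point $\Delta$. The surface $W^u(P_-)$ meets $\Pi$ in a curve $h=S(\theta)$. Both depend on $(\tau,\sigma)$.

**Lemma 9.** *The following hold uniformly in $(\tau,\sigma)$.*

*(a) For $-C/\varepsilon\le\ell\le\log\varepsilon$, with any fixed $C$, the flow takes $e^{\ell+i\varphi}\in D$ to the point $T_-(e^{\ell+i\varphi})\in\Pi$ given by*
$$\theta=\varphi+\frac{B_-(\ell)-k_-\ell}{\varepsilon}+r_1,\qquad h=S(\theta)+e^{p\ell+A_-(\ell)+r_2}. \tag{3}$$
*It takes $(\theta,e^\ell)\in\Pi$ to*
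$$T_+(\theta,e^\ell)=\Delta+\exp\Big(\rho\ell+A_+(\ell)+i\theta+i\,\frac{B_+(\ell)-k_+\ell}{\varepsilon}+r_3\Big)\in D. \tag{4}$$
*The real functions $A_\pm,B_\pm$ are bounded in $C^5$, and $r_j=O(\varepsilon^2)$ in $C^5$, derivatives in the parameters included. The $\ell$ derivatives of $A_\pm,B_\pm$ are $o(1)$. Up to $O(\varepsilon)$ in $C^5$,*
$$p=\frac{2\tau}{d\tau+\sigma},\qquad \rho=\frac{d\tau-\sigma}{2\tau},\qquad k_-=\frac1{d\tau+\sigma},\qquad k_+=\frac1{2\tau}.$$

*(b) On a fixed complex domain $S=S_0(\tau,\sigma)+O(\varepsilon^N)$, where $S_0$ is bounded and holomorphic, $S_0(\tau,0)=O(\varepsilon)$ and $|\partial_\sigma S_0|\ge c$.*

*(c) For some constant $q$ and continuous function $\chi$,*
$$\log|\Delta|=-\frac{\pi}{2\varepsilon\tau}+q\log\varepsilon+\chi(\tau,\sigma)+o(1).$$
*The derivatives of $\log\Delta$ of order $j\ge1$ in $(\tau,\sigma)$ are $O(\varepsilon^{-j})$.*

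By (b), there is a holomorphic function $\sigma_0(\tau)=O(\varepsilon)$ for which $S(0)=0$. At $\sigma=\sigma_0(\tau)$, write
$$T_-(\Delta)=(\theta_1,\;S(\theta_1)+h_1).$$
Then $h_1\asymp|\Delta|^p$. Since $p\rho=1+O(\varepsilon)$ and $\log|\Delta|=O(1/\varepsilon)$,
$$h_1^{\rho}\asymp|\Delta|. \tag{5}$$

We do not know the size of $S$ relative to $h_1$. The next lemma selects parameters for which their contributions to the derivative of $T_-$ do not cancel.

**Lemma 10.** *Along some sequence $\varepsilon\to0$ one can choose convergent values of $\tau$, and numbers $M$ with $\varepsilon h_1\le M=O(\varepsilon^N)$, such that at $\sigma=\sigma_0(\tau)$*
$$S(\theta_1+\cdot)/M\to s\ \text{ in }C^5,\qquad \varepsilon h_1/M\to\eta .$$
*Here $s'(0)\le0\le\eta$, and at least one of these inequalities is strict.*

**Proof of Theorem 8.** We work along the sequence from Lemma 10.

*Step 1: the global map.* Let $\sigma=\sigma_0+(h_1+M)\beta$, with $\beta$ in a large fixed interval. This window has width $O(\varepsilon^N)$. The $\sigma$ derivatives of $\log\Delta$, and of the angles and exponents in (3) and (4), are bounded by a power of $1/\varepsilon$ independent of $N$. For large $N$, their variation in $\beta$ is therefore $o(\varepsilon)$ in $C^4$. By Lemma 9(b), the function $S$ changes in the window by a term independent of $\theta$, plus $O(\varepsilon^N(h_1+M))=o(M)$.

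Let $h_0(\sigma)$ be the $h$ coordinate of $T_-(\Delta)$. Then $h_0=S_0+o(1)$ in $C^4$ as a function of $\sigma$, and $h_0(\sigma_0)=O(h_1+M)$. So $h_0$ is a regular parameter, and it takes all values in $[0,h_1]$ within the window. At $h_0=0$ there is a homoclinic to $P_+$. Its saddle quantity is $(2-d)\tau+o(1)<0$, which proves conclusion 4.

Use the coordinate $u$ on $D$ defined by $\zeta=\Delta(1+\varepsilon u)$. By (3), for $|u|\le1$ the map $T_-$ is
$$\theta=\theta_1-k_-\operatorname{Re}u+o(1),\qquad h=h_0(\sigma)+M\big(g(\operatorname{Re}u)+o(1)\big), \tag{6}$$
where
$$g(t)=s(-k_-t)-s(0)+p\eta t .$$
The errors tend to zero in $C^4$ as functions of $(u,\beta)$, and the second one vanishes at $u=0$. By Lemma 10, $g'(0)=p\eta-k_-s'(0)\ge c$.

*Step 2: the distance from the homoclinic.* Let $u(h)$ be the $u$ coordinate of $T_+(\theta_1,h)$ at $\sigma=\sigma_0$. By (4) and (5), $|u(h)|\asymp\varepsilon^{-1}(h/h_1)^\rho$. Hence
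$$L(h):=\frac{k_+Mg'(0)|u(h)|}{\varepsilon h}\asymp\frac{M}{\varepsilon^2h_1}\Big(\frac h{h_1}\Big)^{\rho-1}.$$
We have $L(h_1)\ge c/\varepsilon$. Since $\rho\to d/2>1$, we also have $L(e^{-C/\varepsilon})\to0$ for large $C$. Choose $h_*$ between these two heights with $L(h_*)=2\pi$.

By (4), multiplying $h_*$ by a factor $1+O(\varepsilon)$ can rotate $u(h_*)$ through any angle. We may therefore arrange that
$$u_*:=u(h_*)>0,\qquad L(h_*)\to2\pi .$$
Since $M\ge\varepsilon h_1$, it follows that $(h_*/h_1)^{\rho-1}=O(\varepsilon)$. Consequently
$$h_*/h_1\to0,\qquad u_*=O(h_*/h_1)\to0 .$$

*Step 3: rescaling.* Define $x,y,\alpha$ by
$$h=h_*e^{\varepsilon x/k_+},\qquad\theta=\theta_1+y,\qquad h_0(\sigma)=h_*(1+\varepsilon\alpha/k_+).$$
By (4), $T_+$ sends $(x,y)$ to $u=u_*(e^{i(y-x)}+o(1))$. Substitute this into (6). Since $u_*\to0$, the image under $T_-\circ T_+$ has angle $\theta_1+o(1)$ and height
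$$h_*\Big(1+\frac{\varepsilon}{k_+}\big(\alpha+2\pi\cos(x-y)+o(1)\big)\Big).$$
All errors tend to zero in $C^3$ on bounded sets of $(x,y,\alpha)$. The return maps thus converge to the family of Lemma 2, and Theorem 1 applies to the parameter $\nu$ at fixed $\mu$.

For each sufficiently small $\varepsilon$ in our sequence, this closeness persists when $\mu$ varies in a small interval. Fubini's theorem gives conclusion 1. Conclusions 2 and 3 follow from Theorem 1 and the persistence of transversal homoclinic points. ∎

## 5 Bounds on invariant manifolds and transition maps

**Proof of Lemma 9.** Each of $V,V_0$ is the sum of the rotation $\dot\zeta=i\zeta/\varepsilon$ and a uniformly bounded holomorphic field. For real times the rotation is an isometry of the complexified space. The linearisations at $P_\pm$ therefore have exponential dichotomies with uniform constants, also for complex $(\tau,\sigma)$ near $(1,0)$.

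The Lyapunov–Perron contraction gives the local invariant manifolds as bounded holomorphic graphs over fixed complex domains. The graphs for $V$ and $V_0$ differ by $O(\varepsilon^N)$. By Gronwall's inequality in the rotating frame, the same bounds hold for their images after a bounded real time.

Diagonalising the linear parts and straightening the graphs gives the charts $(\zeta,h)$. For $V_0$ these charts commute with rotations. Written in their respective charts, the two fields differ by $O(\varepsilon^{N-1})$.

It follows that both real components of $\Delta$ extend to bounded holomorphic functions of $(\tau,\sigma)$. Likewise, near $\Pi$ the manifold $W^u(P_-)$ is a graph
$$h=\Sigma(r,\theta,\tau,\sigma),\qquad r=|\zeta|. \tag{7}$$
The function $\Sigma$ is bounded and holomorphic for $|r-\delta|,|\operatorname{Im}\theta|,|\tau-1|,|\sigma|<c$. It is independent of $\theta$ up to $O(\varepsilon^N)$.

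*(b)* As $\varepsilon\to0$, the reduction of $V_0$ by rotations tends to
$$\dot r=(\sigma-dz)r,\qquad\dot z=z^2-\tau^2+r^2.$$
The function $U=\tau^2-z^2-r^2/(d+1)$ satisfies
$$\dot U=2zU-\frac{2\sigma r^2}{d+1}.$$
For $\sigma=0$, the set $U=0$ is therefore a saddle connection. The Melnikov integrand for the parameter $\sigma$ has constant sign, which proves (b).

*(c)* The transition along the axis from $z=0$ to $D$ multiplies small distances by a factor converging to a positive continuous function of $(\tau,\sigma)$. The formula thus follows from Theorem 3 and Corollary 4. For the derivatives, apply Lemma 5 in each variable to the components of $\varepsilon^{-q}e^{\pi/(2\varepsilon\tau)}\Delta$, and use Cauchy's estimates.

*(a)* First consider $V_0$. The radial part of each transition is the Dulac map of a planar hyperbolic saddle. The increment of the angle, multiplied by $\varepsilon$, is a Dulac time, namely that of the planar field divided by $\varepsilon\dot\theta=1+O(\varepsilon)$. These planar fields depend analytically on $(\varepsilon,\tau,\sigma)$. The standard expansions [11] give (3) and (4) with $r_j=0$. Each of $A_\pm,B_\pm$ is a smooth function of the parameters plus a term that is $O(e^{c\ell})$ with its derivatives.

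To compare $V$ with $V_0$ near a saddle-focus, use the coordinates $(\log|\zeta|,\arg\zeta,\log h)$. Each field is then a constant vector plus a term that is $O(|\zeta|+h)$ with all its derivatives. The two fields differ by $O(\varepsilon^{N-1})$.

Along a passage, $\int(|\zeta|+h)\,dt$ is bounded, so the Gronwall factors for the equations and their variational equations are bounded. The duration and the angular speed are $O(1/\varepsilon)$. Hence the local transitions differ in $C^5$ by $O(\varepsilon^{N-N_0})$, where $N_0$ is independent of $N$.

The same comparison holds in $C^6$ for the regular transitions along the axis and along $U=0$. After subtracting $\Delta$, respectively $S(\theta)$, these transitions vanish on $\zeta=0$, respectively $h=0$. Their errors can thus be written as relative errors. Taking $N$ large proves (a). ∎

## 6 Dependence of the manifolds on parameters

The idea is that $S$ varies on the scale $\varepsilon$ in $\tau$, whereas the angle $\theta_1$ turns much faster.

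**Proof of Lemma 10.** Throughout, $\sigma=\sigma_0(\tau)$ and $|\tau-1|\le c$. Choose $C_1$ such that $e^{-C_1/\varepsilon}=o(\varepsilon h_1)$ uniformly in $\tau$, and put
$$M_0(\tau)=\max_\theta|S(\theta)|+e^{-C_1/\varepsilon}=O(\varepsilon^N).$$
Let $\tau_*$ maximise $M_0(\tau)e^{-C_2(\tau-1)^2/\varepsilon}$. Comparison with $\tau=1$ shows that $|\tau_*-1|\le c/2$ if $C_2$ is large. Write $M_*=M_0(\tau_*)$.

With $\Sigma$ from (7), consider
$$M_*^{-1}\,\Sigma(r,\theta,\tau,\sigma_0(\tau))\,\exp\Big(-\frac{C_2}{\varepsilon}\big((\tau-1)^2-(\tau_*-1)^2\big)\Big).$$
On the complex domain this function is at most $e^{C/\varepsilon}$ in modulus. It is bounded for real arguments, by the choice of $\tau_*$ and because real orbits on the graph (7) reach $r=\delta$ in bounded time, with $\dot h=O(h)$. Lemma 5, applied first in $r$ and then in $\tau$, gives
$$\Sigma=O(M_*)\qquad\text{for real }\theta\text{ and }|r-\delta|,\,|\tau-\tau_*|\le C\varepsilon .$$

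Now take a point of the complex graph with $r=\delta$ and $|\operatorname{Im}\theta|$ at most a small constant. Flowing for a complex time $O(\varepsilon)$ makes its angle real. This changes $r$ by $O(\varepsilon)$ and $h$ by a bounded factor. Thus $S/M_*$ is a bounded holomorphic function of $\theta$ and $t=(\tau-\tau_*)/\varepsilon$ on a fixed domain. Along a subsequence it converges, with all derivatives, to a function $s_*(\theta,t)$. Let $\theta_*$ be a point where $\partial_\theta s_*(\cdot,0)$ attains its minimum.

By (3),
$$\varepsilon\theta_1=\varepsilon\arg\Delta-k_-\log|\Delta|+B_-(\log|\Delta|)+o(1).$$
Fix $t>0$ and let $\tau$ move from $\tau_*$ to $\tau_*+\varepsilon t$. By Lemma 9, the first and third terms change by $o(1)$. The second changes by $-\pi t/(d\tau_*^3)+o(1)$. So $\theta_1$ makes a full turn once $\varepsilon$ is small. Since $t$ is arbitrary, we can choose $\tau=\tau_*+o(\varepsilon)$ with $\theta_1=\theta_*$ modulo $2\pi$.

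Put $M=M_*+\varepsilon h_1$. Pass to a subsequence along which $\tau$ converges and $\varepsilon h_1/M\to\eta$. Then $s=(1-\eta)s_*(\theta_*+\cdot,0)$, so $s'(0)\le0$. There are two cases.

- If $s_*(\cdot,0)\equiv0$, then $M_*\sim e^{-C_1/\varepsilon}$, and $\eta=1$.
- Otherwise $s_*(\cdot,0)$ is nonconstant, since it vanishes at $\theta=0$. Its derivative at $\theta_*$ is then negative, so $s'(0)<0$ unless $\eta=1$. ∎

## 7 Proof of strange attractors in the Lorenz-84 system

By Lemma 6 and Theorem 8, it remains to prove that the formal center manifold diverges. We derive a recurrence for it, prove divergence at the classical constants, and then pass to almost all $(a,b)$.

### 7.1 The recurrence

Let $s=X_*/X-1$ and $J=I/X_*$. Write the formal center manifold as $W=W_*w(s)$, so that $w_0=1$ and $w_1=1+1/m$. With $R=w\bar w-1$, its invariance reads
$$(1+s)^2\big[J(1+s)R-as\big]\,w'=(m-s)w-m(1+s). \tag{8}$$
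The bracket is $O(s^2)$. For $n\ge2$, the coefficient of $s^n$ in (8) expresses $mw_n-2Jw_1\operatorname{Re}w_n$ through earlier coefficients. This real linear function of $w_n$ has determinant $\omega^2\ne0$.

### 7.2 The classical constants

Now $m=\frac18+\frac92i$ and $J=\frac{1297}{10440}$. Put
$$q_n=\Big|\frac{w_n}{w_{n-1}}\Big|,\qquad L_n=\max\Big\{3,\frac{n+32}{24}\Big\}.$$

**Lemma 11.** *For all $n\ge23$,*
$$L_n\le q_n\le\tfrac2{15}(n+5). \tag{9}$$
*In particular, $w$ diverges.*

**Proof.** The table in the Appendix gives (9) for $23\le n\le40$. It also gives
$$|w_j|\le2^j/12\quad(2\le j\le21),\qquad |w_{40}|>3\cdot10^{15}. \tag{10}$$
Define $v_j=3^{-j}|w_j|$ for $j\le30$, and $v_j=0.9^{\,j-30}v_{30}$ for $j>30$. From the table,
$$v_1>0.343,\qquad\sum v_j<1.4,\qquad\sum jv_j<0.48,\qquad\sum_{j+k\ge4}v_jv_k<0.024 . \tag{11}$$
Let $n\ge41$, and assume (9) for the indices from $23$ to $n-1$.

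*Step 1: a multiplier.* We multiply (8) by a series chosen so that one term of the recurrence dominates. Let $c_0=(3-i)/5$ and
$$E=(1+c_0s)^{-3},\qquad K=(1+s)^3E,\qquad \tilde R=\sum_{j\ge4}R_js^j,$$
$$\Lambda=J(1+s)(R-\tilde R)-s/4=0.36725\ldots s^2+0.08117\ldots s^3-0.03607\ldots s^4 .$$
Put $\alpha=E(1+s)^2\Lambda/s$, $\beta=E(m-s)$ and $\gamma_k(n)=(n-k)\alpha_k-\beta_k$. Multiplying (8) by $E$ and taking the coefficient of $s^n$ gives
$$mw_n=\sum_{k=1}^n\gamma_k(n)w_{n-k}+J(K\tilde Rw')_n+m(E_n+E_{n-1}). \tag{12}$$
We have $\gamma_1(n)=(n-1)\Lambda_2+3.925+8.025i$. Hence
$$20.27+0.337(n-41)\le|\gamma_1(n)|\le20.28+0.368(n-41). \tag{13}$$
Expanding $\alpha$ and $\beta$ gives the following upper bounds.

| $k$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $\lvert\alpha_k\rvert$ | 0.27 | 0.28 | 0.20 | 0.15 | 0.12 | 0.10 |
| $\lvert\gamma_k(41)\rvert$ | 2.6 | 3.6 | 7.8 | 9.4 | 9.3 | 8.4 |

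On $|s|=1$ we have $|1+s|\le1.5|1+c_0s|$, so Cauchy's estimate gives $|\alpha_k|\le3$ for all $k$. Also $|E_k|=\binom{k+2}2|c_0|^k\le2.53$, so $|\beta_k|\le14$. Therefore
$$\sum_{k\ge2}|\gamma_k(n)|\,3^{2-k}\le5.5+0.4(n-41). \tag{14}$$
From $K=\big(1+(1-c_0)s/(1+c_0s)\big)^3$ we get
$$\sum|K_t|3^{-t}\le1.69,\qquad\sum|K_t|2^{-t}\le2.34 . \tag{15}$$

*Step 2: products of coefficients.* For $30\le j\le n-1$ we claim that
$$|w_j|\le9v_j\,L_{j+1}L_{j+2}\cdots L_{2j-2}. \tag{16}$$
This is clear for $j=30$. Passing from $j$ to $j+1$ requires
$$q_{j+1}L_{j+1}\le0.9\,L_{2j-1}L_{2j}.$$
For $j\le39$ this follows from the table. For $j\ge40$ it follows from (9) and the inequality $3.2(j+6)(j+33)\le0.9(2j+31)(2j+32)$.

Suppose that $j_1\le j_2\le k$, $22\le k\le n-1$, $t\ge0$ and $j_1+j_2+k+t=n+1$. Then
$$|w_{j_1}w_{j_2}w_k|\le9v_{j_1}v_{j_2}3^{-t}|w_{n-1}|. \tag{17}$$
Indeed, $|w_{n-1}/w_k|\ge L_{k+1}\cdots L_{n-1}$. This product has $j_1+j_2+t-2$ nondecreasing factors, each at least $3$, which proves (17) when $j_2\le30$. If $j_2>30$, use the first $j_2-2$ factors for $w_{j_2}$ through (16). Use the next $j_1$ factors for $w_{j_1}$, again through (16) if $j_1>30$. The remaining $t$ factors give $3^{-t}$.

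*Step 3: the terms of (12).* The nonlinear term is the sum of $JK_t\,w_j\bar w_k\,lw_l$ over $t+j+k+l=n+1$, $j+k\ge4$, $l\ge1$. We divide all terms on the right of (12), other than $\gamma_1w_{n-1}$, into five groups.

- The two terms containing $w_n$ or $\bar w_n$ total at most $2J|w_1||w_n|\le0.257|w_n|$.
- Nonlinear terms whose largest index is $l\ge22$ have $l\le n-3$. By (11), (15) and (17), they total at most
$$9J\cdot1.69\cdot0.024\,(n-3)|w_{n-1}|\le0.046(n-3)|w_{n-1}|.$$
- Nonlinear terms whose largest index is $j$ or $k$, and lies in $[22,n-1]$, total at most
$$18J(1.69\cdot1.4\cdot0.48-0.343)|w_{n-1}|\le1.78|w_{n-1}|.$$
The subtraction removes the terms of the first group.
- Linear terms with $k\ge2$ and $n-k\ge22$ total at most $(5.5+0.4(n-41))|w_{n-1}|/L_{n-1}$, by (14).
- In the remaining terms, all indices of $w$ are at most $21$. Evaluating majorants at $s=1/2$ and using (10), the nonlinear ones total at most $J\cdot2.34\cdot3.19^2\cdot39.4\cdot2^n$. The others total less than $10^8$. Together they are below $120\cdot2^n\le0.1|w_{n-1}|$.

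*Step 4: conclusion.* Put $T=n+31\ge72$, so that $L_{n-1}=T/24$. Adding the bounds gives
$$|mw_n-\gamma_1(n)w_{n-1}|\le0.257|w_n|+\Big(9.92+0.046T-\frac{559}T\Big)|w_{n-1}| . \tag{18}$$
Since $|m|=4.501\ldots$, (13) and (18) yield
$$4.76\,q_n\ge0.291T+\frac{559}T-13.92\ge0.1984\,T+0.4\ge4.76\,\frac{T+1}{24}.$$
Here we used $0.0926T+559/T\ge2\sqrt{0.0926\cdot559}>14.38$. This is the lower bound in (9).

The bracket in (18) is at most $5.47+0.18(n-41)$. Hence
$$4.24\,q_n\le25.75+0.548(n-41)\le4.24\cdot\tfrac2{15}(n+5),$$
which completes the induction. ∎

### 7.3 Almost all constants

We use a polynomial argument of the kind applied by Ilyashenko and Pérez-Marco [14] to normalising series.

**Proof of Theorem 7.** For $(a,b)=(1/4,4)$, combine Lemma 6, Lemma 11 and Theorem 8.

For general $(a,b)$, solve (8) for $w_n$, $n\ge2$. Each resulting term has at most three factors $w_j$ or $\bar w_j$ with $2\le j<n$, and their indices sum to at most $n+1$. The numbers $2j-3$ attached to these factors therefore sum to at most $2n-4$. The coefficients are constant multiples of finitely many rational functions of $(a,b)$, with no poles in $(0,1)\times[1,\infty)$. By induction,
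$$w_n=\frac{\Psi_n(a,b)}{\Psi(a,b)^{2n-3}},\qquad\deg\Psi_n\le Cn,$$
where the $\Psi_n$ are polynomials and $\Psi$ is a fixed polynomial without zeros in this region.

Suppose that $w$ converges on a set of positive measure. Then there are a constant $A$, a compact rectangle $\mathcal R$ in the region containing $(1/4,4)$, and a set $\mathcal E\subset\mathcal R$ of positive measure, such that $|\Psi_n|\le A^n$ on $\mathcal E$ for all $n$. For real polynomials $P$ in two variables, the Remez inequality [5] states that
$$\sup_{\mathcal R}|P|\le\big(8|\mathcal R|/|\mathcal E|\big)^{\deg P}\sup_{\mathcal E}|P| .$$
Applied to $\operatorname{Re}\Psi_n$ and $\operatorname{Im}\Psi_n$, it gives $|w_n|\le C^n$ at $(1/4,4)$. This contradicts Lemma 11. So $w$ diverges for almost every $(a,b)$, and Lemma 6 and Theorem 8 apply. ∎

## 8 Appendix

Set $R_n=0$ for $n\le0$ and $R_n=\sum_{j=0}^nw_j\bar w_{n-j}$ for $n\ge1$. For $n\ge2$, equation (8) is the recurrence
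$$H_n=J(R_n+3R_{n-1}+3R_{n-2}+R_{n-3})-a\binom2{n-1},$$
$$mw_n=w_{n-1}+\sum_{k=2}^nH_k\,(n+1-k)\,w_{n+1-k}.$$
For $a=1/4$, $b=4$ we have $w_1=(1305-288i)/1297$, and all $w_n$ lie in $\mathbb Q(i)$, so they can be reproduced exactly. The rounded values below were evaluated in decimal arithmetic with guard digits. They were checked at orders spread through the table against the identity
$$HR'=2(\operatorname{Re}m-s)(1+R)-2(1+s)\operatorname{Re}(m\bar w).$$

| $n$ | $w_n$ | $\lvert w_n\rvert$ | $n$ | $w_n$ | $q_n$ |
|---|---|---|---|---|---|
| 1 | $1.00617-0.22205i$ | 1.030 | 21 | $(-2.760-6.593i)10^4$ | 2.88 |
| 2 | $-0.05893-0.30735i$ | 0.313 | 22 | $(-2.048-0.117i)10^5$ | 2.87 |
| 3 | $-0.15416-0.16395i$ | 0.225 | 23 | $(-3.204+5.624i)10^5$ | 3.16 |
| 4 | $-0.20873-0.00731i$ | 0.209 | 24 | $(1.045+1.696i)10^6$ | 3.08 |
| 5 | $-0.14512+0.26617i$ | 0.303 | 25 | $(6.200-0.773i)10^6$ | 3.14 |
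| 6 | $0.16526+0.38738i$ | 0.421 | 26 | $(0.70-2.00i)10^7$ | 3.40 |
| 7 | $0.61069+0.09784i$ | 0.618 | 27 | $(-4.78-5.03i)10^7$ | 3.27 |
| 8 | $0.68284-0.83412i$ | 1.08 | 28 | $(-2.23+0.82i)10^8$ | 3.42 |
| 9 | $-0.5606-1.9159i$ | 2.00 | 29 | $(-0.93+8.52i)10^8$ | 3.61 |
| 10 | $-3.5074-0.9467i$ | 3.63 | 30 | $(2.53+1.55i)10^9$ | 3.47 |
| 11 | $-5.195+5.449i$ | 7.53 | 31 | $(9.00-6.45i)10^9$ | 3.73 |
| 12 | $3.766+15.843i$ | 16.3 | 32 | $(-0.69-4.13i)10^{10}$ | 3.78 |
| 13 | $32.89+9.92i$ | 34.4 | 33 | $(-1.50-0.37i)10^{11}$ | 3.70 |
| 14 | $56.86-57.79i$ | 81.1 | 34 | $(-3.72+4.99i)10^{11}$ | 4.02 |
| 15 | $-46.3-191.4i$ | 197 | 35 | $(1.15+2.16i)10^{12}$ | 3.93 |
| 16 | $-450.1-122.9i$ | 467 | 36 | $(9.69-1.11i)10^{12}$ | 3.99 |
| 17 | $-827.7+906.6i$ | 1228 | 37 | $(1.21-3.97i)10^{13}$ | 4.26 |
| 18 | $942+3133i$ | 3272 | 38 | $(-1.29-1.10i)10^{14}$ | 4.08 |
| 19 | $8417+1598i$ | 8567 | 39 | $(-6.41+3.53i)10^{14}$ | 4.32 |
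| 20 | $15077-19711i$ | 24816 | 40 | $(0.28+3.22i)10^{15}$ | 4.41 |
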